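\documentclass[12pt,a4paper]{amsart}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\numberwithin{equation}{section}
\def\ep{\varepsilon}
\def\RR{\mathbb{R}}
\def\one{\mathbf{1}}
\def\Ec{\mathcal{E}}
\def\Rc{\mathcal{R}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Rates for nonlocal diffusion problems]{How fast nonlocal diffusion problems approximate the heat equation with Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the rescaled nonlocal Neumann problems of Cortazar, Elgueta, Rossi and Wolanski in a bounded Lipschitz domain. Their solutions converge uniformly to the solution of the heat equation for all continuous initial data and fluxes. For zero or consistently approximated flux and $0<\beta<1$, the error is $O(\ep^\beta)$ if and only if the limit is H\"older continuous with exponent $\beta$. For Lipschitz limits it is $O(\ep|\log\ep|)$, and under hypotheses weaker than the original ones it is $O(\ep)$. Both bounds are attained.
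\end{abstract}

\maketitle

\section{Introduction}

This paper determines when, and at what rate, solutions of nonlocal diffusion problems with a prescribed flux converge uniformly to the solution of the Neumann problem for the heat equation.

Let $N\ge2$. Fix a continuous radial probability density $J$ on $\RR^N$ which is positive in $B(0,1)$ and zero elsewhere. (Another radius only changes the unit of $\ep$.) Put
$$
J_\ep(\xi)=\frac{C_1}{\ep^N}J\Big(\frac\xi\ep\Big),\qquad C_1^{-1}=\frac12\int J(z)z_N^2\,dz .
$$
Throughout, $\Omega$ is a bounded connected Lipschitz domain with exterior normal $\eta$. We write $Q=\Omega\times[0,T]$, $\delta(x)={\rm dist}(x,\partial\Omega)$ and $\Omega_h=\{x\in\Omega:\delta(x)<h\}$. We compare the solution of
\begin{equation}\label{heat}
u_t=\Delta u\ \mbox{ in }Q,\qquad \frac{\partial u}{\partial\eta}=g\ \mbox{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0,
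\end{equation}
with the solution of
\begin{equation}\label{nonlocal}
u^\ep_t=L_\ep u^\ep+S_\ep\ \mbox{ in }Q,\qquad u^\ep(\cdot,0)=u_0,
\end{equation}
where
$$
L_\ep v(x)=\frac1{\ep^2}\int_\Omega J_\ep(x-y)\big(v(y)-v(x)\big)\,dy .
$$
The operator $L_\ep$ describes jumps that are not allowed to leave $\Omega$, and the source $S_\ep$ represents the flux.

This approximation is due to Cortazar, Elgueta, Rossi and Wolanski \cite{CERW}; see also \cite{CERW2}. They regard $g$ as defined outside $\Omega$ as well, and take
\begin{equation}\label{flux}
S_\ep(x,t)=\frac{C_1}{\ep}\int_{\{z\,:\,x+\ep z\notin\Omega\}}G(x,-z)\,g(x+\ep z,t)\,dz,
\end{equation}
with $G$ one of the kernels
$$
G_1(x,\xi)=-J(\xi)\,\eta(x)\cdot\xi,\qquad G_2(x,\xi)=C_2J(\xi),\qquad C_2=\frac{\int Jz_N^2}{\int J|z_N|}.
$$
For $x\in\Omega$ we define $\eta(x)=(\bar x-x)/|\bar x-x|$, where $\bar x$ is a Borel choice of a nearest boundary point. In a smooth domain this is the normal at $\bar x$, as in \cite{CERW}. For $\Omega\in C^{2+\alpha}$, $u\in C^{2+\alpha,1+\alpha/2}$ and $g\in C^{1+\alpha,(1+\alpha)/2}$, it is proved there that $u^\ep\to u$ uniformly if $g=0$, in $L^1$ if $G=G_1$, and weakly-$*$ in $L^\infty$ if $G=G_2$. No rate is stated, although the barrier used for $g=0$ gives $O(\ep^\alpha)$.

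For convergence in Lebesgue norms see \cite{AMRT}. Diaconis, Lebeau and Michel \cite{DLM} studied operators of this form in Lipschitz domains and obtained Nash inequalities and convergence of eigenvalues. Rates in $L^p$ for $L_\ep-\Delta$ in smooth domains are given in \cite{AH,AHK}. For stationary problems in smooth domains, there are first order Sobolev estimates in \cite{SS}, and second order uniform estimates in \cite{YLTY} for a planar operator that is modified near the boundary. Han, Scott and Tian \cite{HST} obtain energy and $L^2$ rates for models with exterior Dirichlet data or with a horizon that shrinks at the boundary. We know of no earlier uniform estimate for \eqref{nonlocal} in Lipschitz domains, and of no proof of uniform convergence for $G_2$ even in smooth ones.

Heuristically, the two energies disagree only in a layer of width $\ep$. The part of this layer at distance about $s$ from a point should contribute $\ep/s$ times the oscillation of $u$ at scale $s$ to the error at that point. Theorem \ref{rate} below says that the sum of these contributions over dyadic $s$ bounds the error.

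We always assume that $u_0\in C(\overline\Omega)$, and that $g$ and $S_\ep$ are Borel functions with
\begin{equation}\label{H}
|g|\le\Lambda\ \mbox{ on }\partial\Omega\times(0,T),\qquad |S_\ep|\le\Lambda\,\ep^{-1}\one_{\Omega_\ep},
\end{equation}
where $\Lambda$ does not depend on $\ep$. Nittka \cite{Ni} proved that, for such $\Omega$, $u_0$ and $g$, problem \eqref{heat} has a unique weak solution and that it lies in $L^2(0,T;H^1(\Omega))\cap C(\overline Q)$. Since $L_\ep$ is bounded, $u^\ep$ is given by Duhamel's formula. We denote by $\|\cdot\|_\infty$ the supremum norm on $Q$, and we measure the error in the flux by
$$
\Dc_\ep(t)\varphi=\int_\Omega S_\ep(x,t)\varphi(x)\,dx-\int_{\partial\Omega}g(y,t)\varphi(y)\,d\sigma .
$$

Our first result characterizes uniform convergence.

\begin{teo}\label{conv}
We have $\|u^\ep-u\|_\infty\to0$ if and only if
\begin{equation}\label{weak}
\int_0^t\Dc_\ep(s)\varphi\,ds\to0\qquad\mbox{for all }t\in[0,T]\mbox{ and }\varphi\in C^\infty(\RR^N).
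\end{equation}
In particular, the convergence is uniform for both $G_1$ and $G_2$ whenever $g$ is bounded and continuous on $\RR^N\times[0,T]$.
\end{teo}

To obtain a rate we quantify \eqref{weak}. We ask that, for a fixed $A\ge1$, almost every $t$ and all $\varphi\in C^1(\overline\Omega)$,
\begin{equation}\label{cons}
|\Dc_\ep(t)\varphi|\le\Lambda\int_{\Omega_{A\ep}}|\nabla\varphi|+\mu_\ep\|\varphi\|_{W^{1,1}(\Omega)}.
\end{equation}
If $g=0$ and $S_\ep=0$, this holds with $\Lambda=\mu_\ep=0$. It holds with $\mu_\ep=O(\ep^\alpha)$ for $G_1$ and $G_2$ if $\Omega$ is $C^{1,\alpha}$ and $g$ is $C^\alpha$ in $x$, where $0<\alpha\le1$. In every Lipschitz domain and for every bounded $g$, it holds with $\mu_\ep=0$ for the following flux, which is similar to the one in \cite{SS}:
\begin{equation}\label{exact}
S_\ep(x,t)=\int_{\partial\Omega}\psi_y(x)g(y,t)\,d\sigma(y),\qquad
\psi_y(x)=\frac{J_\ep(x-y)}{\int_\Omega J_\ep(x'-y)\,dx'}.
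\end{equation}
These facts are proved in Lemma \ref{fluxes}.

Let $\omega$ be a concave modulus of continuity of $u$ for the parabolic distance:
$$
|u(x,t)-u(y,s)|\le\omega\big(|x-y|+|t-s|^{1/2}\big).
$$
The main result is the following.

\begin{teo}\label{rate}
Assume \eqref{cons}. There are $C,\ep_0>0$, depending only on $\Omega$, $J$, $T$ and $A$, such that for $\ep\le\ep_0$
\begin{equation}\label{main}
\|u^\ep-u\|_\infty\le C\Big(\ep\int_\ep^1\frac{\omega(s)}{s^2}\,ds+\Lambda\,\ep|\log\ep|+\mu_\ep\Big).
\end{equation}
If $0<\beta<1$ and $\mu_\ep=O(\ep^\beta)$, then
$$
\|u^\ep-u\|_\infty=O(\ep^\beta)\quad\Longleftrightarrow\quad u\in C^{\beta,\beta/2}(\overline Q).
$$
\end{teo}

For example, a circular sector of opening $\vartheta\in(\pi,2\pi)$ has Neumann eigenfunctions with H\"older exponent exactly $\pi/\vartheta$. For these initial data and $g=0$ the error is $O(\ep^{\pi/\vartheta})$, and no higher power is possible.

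When $\omega(s)=Cs$ and $\mu_\ep=O(\ep)$, estimate \eqref{main} gives $O(\ep|\log\ep|)$. The logarithm disappears under hypotheses that are still weaker than those of \cite{CERW}.

\begin{teo}\label{first}
Let $\Omega$ be $C^{1,1}$, and let $S_\ep$ be given by \eqref{flux} with $G=G_1$ or $G=G_2$. Assume that $g$ is bounded and continuous on $\RR^N\times[0,T]$, and Lipschitz in $x$ uniformly in $t$. If $u\in C^{1+\alpha,(1+\alpha)/2}(\overline Q)$ for some $0<\alpha<1$, then
$$
\|u^\ep-u\|_\infty=O(\ep).
$$
\end{teo}

Finally, neither of the last two rates can be improved.

\begin{teo}\label{sharp}
{\rm (a)} Let $\Omega$ be any $C^{1,1}$ domain, $g=0$ and $S_\ep=0$. There is a Neumann eigenfunction $u_0$ such that, for every $t\in(0,T]$,
$$
\liminf_{\ep\to0}\ep^{-1}\|u^\ep(\cdot,t)-u(\cdot,t)\|_{L^1(\Omega)}>0 .
$$
{\rm (b)} Let $\Omega=(-1,1)^2$, $u=|x|^2+4t$, $g\equiv2$ and $G=G_2$. Then \eqref{cons} holds with $\mu_\ep=O(\ep)$, and for small $\ep$
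$$
c\,\ep|\log\ep|\le\|u^\ep-u\|_\infty\le C\ep|\log\ep| .
$$
\end{teo}

We do not determine the least regularity of $\partial\Omega$, between Lipschitz and $C^{1,1}$, for which the logarithm can be dropped, nor whether it is needed when $g=0$.

The proofs use duality with weighted norms, as in maximum norm estimates for finite elements \cite{STW}. The key step is a bound for the nonlocal energy in the boundary layer. It plays the role of Shen's large scale Rellich estimates \cite{Sh}, and we obtain it by Savar\'e's translation method \cite{Sa}. The converse in Theorem \ref{rate} is modelled on Bernstein's inverse theorem in approximation theory.

Section \ref{S2} compares the local and nonlocal energies, and Section \ref{S3} estimates the error at a point. Theorems \ref{conv}, \ref{rate}, \ref{first} and \ref{sharp} are proved in Sections \ref{S4}, \ref{S5}, \ref{S6} and \ref{S7}, respectively.

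\section{The local and the nonlocal energy}\label{S2}

From now on $\ep$ is small, $L=L_\ep$ and $R=\sqrt{1+T}$. The constants $c$, $C$ and $A'$ do not depend on $\ep$. In this section and the next they depend only on $\Omega$, $J$, $T$ and a given $A\ge1$. We write $\|\cdot\|_B$ for the norm of $L^2(B)$, and $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the product of $L^2(\Omega)$.

We use the following standard properties of Lipschitz domains.
\begin{itemize}
\item[(L1)] $|\Omega\cap B(x,s)|\ge cs^N$ for $x\in\overline\Omega$ and $s\le1$. For all $x$, $s$ and $h$,
$$\sigma(\partial\Omega\cap B(x,s))+h^{-1}|\{\delta<h\}\cap B(x,s)|\le Cs^{N-1}.$$
\item[(L2)] Any $x,y\in\Omega$ are joined in $\Omega$ by a curve of length at most $C|x-y|$.
\item[(L3)] For $q=1,2$, $x\in\overline\Omega$, $s\le1$ and a suitable number $\bar\varphi$,
$$\int_{\Omega\cap B(x,s)}|\varphi-\bar\varphi|^q+s\int_{\partial\Omega\cap B(x,s)}|\varphi-\bar\varphi|^q\le Cs^q\int_{\Omega\cap B(x,Cs)}|\nabla\varphi|^q.$$
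\item[(L4)] $\int_{\partial\Omega}|\varphi|+h^{-1}\int_{\Omega_h}|\varphi|\le C\|\varphi\|_{W^{1,1}(\Omega)}$ for $h>0$.
\item[(L5)] $\|\varphi\|\le Cs\|\nabla\varphi\|+Cs^{-N/2}\|\varphi\|_{L^1}$ for $0<s\le R$.
\end{itemize}

On $\Omega\times\Omega$ put $[v]=v(y)-v(x)$ and $d\nu=\frac1{2\ep^2}J_\ep(x-y)\,dx\,dy$. Define
$$
\Ec(f,v)=\iint[f][v]\,d\nu=-\la f,Lv\ra,\qquad
Dv(x)=\Big(\frac1{\ep^2}\int_\Omega J_\ep(x-y)[v]^2\,dy\Big)^{1/2}.
$$
Thus $\|Dv\|^2=2\Ec(v,v)$. The semigroup $e^{tL}$ is self-adjoint and contractive on $L^2$. It preserves positivity, integrals and $C(\overline\Omega)$.

Given $x_0\in\Omega$ and $\ep\le r\le R$, we use the weight
$$
\Phi=\Phi_r=e^{|x-x_0|/r}.
$$
It satisfies $|\nabla\Phi|\le\Phi/r$, so it changes by a bounded factor over distances $O(\ep)$. By (L1),
\begin{equation}\label{weights}
\int_\Omega\Phi^{-1}\le Cr^N,\qquad\int_{\partial\Omega}\Phi^{-1}\le Cr^{N-1},\qquad\int_{\Omega_{A\ep}}\Phi^{-1}\le C\ep r^{N-1}.
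\end{equation}

Next we introduce a smoothing operator adapted to $J$. Writing $J(s)$ for the radial profile, let
$$
K(y)=C_1\int_{|y|}^1s^{1-N}\int_s^1J(s')s'^{N-1}\,ds'\,ds\qquad(|y|<1),
$$
and $K=0$ elsewhere. Then $K\in W^{1,1}(\RR^N)$, $K>0$ in $B(0,1)$, and
\begin{equation}\label{gradK}
\nabla K(y)=-C_1\,y\int_0^1J(y/\theta)\,\theta^{-N-1}\,d\theta .
\end{equation}
It follows that $\int K=-\frac1N\int y\cdot\nabla K=1$. With $K_\ep=\ep^{-N}K(\cdot/\ep)$, set
$$
Mv=\frac{K_\ep*(v\one_\Omega)}{K_\ep*\one_\Omega}.
$$
By (L1) the denominator is at least $c$ on $\overline\Omega$. Hence $M$ is uniformly bounded on $L^1$ and $L^2$, and it maps $C(\overline\Omega)$ into $C^1(\overline\Omega)$.

\begin{lema}\label{smooth}
Let $v\in C(\overline\Omega)$. If $x,y\in\Omega$ and $|x-y|\le A\ep$, then
\begin{equation}\label{chain}
|v(x)-v(y)|\le C\ep\Big(Dv(x)+Dv(y)+\ep^{-N}\int_{\Omega\cap B(x,C\ep)}Dv\Big).
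\end{equation}
Moreover, for $(B,B')=(\Omega,\Omega)$ or $(\Omega_{A\ep},\Omega_{A'\ep})$,
\begin{equation}\label{M}
\ep^{-1}\|\Phi(Mv-v)\|_B+\|\Phi\nabla Mv\|_B\le C\|\Phi Dv\|_{B'} .
\end{equation}
The same holds with $1$ in place of $\Phi$.
\end{lema}

\begin{proof}
Suppose first that $|x-y|\le\ep/4$. Average $|v(x)-v(z)|+|v(z)-v(y)|$ over $z\in\Omega\cap B(x,\ep/4)$. Since $J\ge c$ on $B(0,1/2)$, we get $|v(x)-v(y)|\le C\ep(Dv(x)+Dv(y))$.

In general, (L2) gives a chain of boundedly many points of $\Omega$ from $x$ to $y$, with steps at most $\ep/12$. Let each intermediate point vary in the part of $\Omega$ within $\ep/12$ of it. Applying the first case to each step and averaging gives \eqref{chain}.

We have
$$
Mv(x)-v(x)=\frac{\int_\Omega K_\ep(x-y)[v]\,dy}{K_\ep*\one_\Omega(x)},\qquad
\nabla Mv(x)=\frac{\int_\Omega\nabla K_\ep(x-y)(v(y)-Mv(x))\,dy}{K_\ep*\one_\Omega(x)} .
$$
Now \eqref{M} follows from \eqref{chain}, Young's inequality and $\|\nabla K_\ep\|_{L^1}=C/\ep$.
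\end{proof}

With this choice of $M$ the two energies agree exactly away from the boundary.

\begin{lema}\label{energy}
For $U\in H^1(\Omega)$ and $v\in C(\overline\Omega)$ let
$$
\Rc(U,v)=\int_\Omega\nabla U\cdot\nabla Mv-\Ec(U,v).
$$
Then $|\Rc(U,v)|\le C\|\Phi^{-1}\nabla U\|_{\Omega_{A'\ep}}\|\Phi Dv\|_{\Omega_{A'\ep}}$. The same holds with $1$ in place of $\Phi$.
\end{lema}

\begin{proof}
Let $\Omega'=\{x\in\Omega:\delta(x)>\ep\}$ and
$$
I(x,y)=\int_0^1(\one_{\Omega'}\nabla U)(x+\theta(y-x))\cdot(y-x)\,d\theta .
$$
A segment of length at most $\ep$ that meets $\Omega'$ lies in $\Omega$. Change variables to $h=y-x$ and $z=x+\theta h$, and use the symmetry of $J$ and \eqref{gradK}. This gives
$$
\begin{aligned}
\iint I\,[v]\,d\nu&=\frac1{\ep^2}\int_{\Omega'}\nabla U(z)\cdot\int_0^1\!\!\int J_\ep(h)\,h\,v(z+\theta h)\,dh\,d\theta\,dz\\
&=\int_{\Omega'}\nabla U\cdot\nabla Mv .
\end{aligned}
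$$
Also, $I=[U]$ for $\nu$-almost every pair with $\delta(x)>2\ep$. Therefore
$$
\Rc(U,v)=\int_{\Omega\setminus\Omega'}\nabla U\cdot\nabla Mv+\iint_{\{x\in\Omega_{3\ep}\}}(I-[U])[v]\,d\nu .
$$
The first term is controlled by \eqref{M}. For the second we use the Cauchy--Schwarz inequality and
$$
\iint_{\{x\in\Omega_{3\ep}\}}\Phi(x)^{-2}\big(I^2+[U]^2\big)\,d\nu\le C\|\Phi^{-1}\nabla U\|^2_{\Omega_{A'\ep}} .
$$
For $I$ this bound is Jensen's inequality. For $[U]$ it follows from (L3), applied on balls of radius $2\ep$ with bounded overlap.
\end{proof}

\section{An estimate for the error at a point}\label{S3}

We first show that the boundary layer carries only a fraction $\ep/r$ of the energy at scale $r$.

\begin{lema}\label{layer}
{\rm (a)} If $v\in C(\overline\Omega)$, then
$$
\|\Phi Dv\|^2_{\Omega_{A\ep}}\le C\,\frac\ep r\Big(\|\Phi Dv\|^2+r^2\|\Phi Lv\|^2\Big).
$$
{\rm (b)} If $U\in H^1(\Omega)$ solves $\Delta U=f_1\in L^2(\Omega)$, $\partial U/\partial\eta=f_2\in L^2(\partial\Omega)$ weakly, then
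$$
\|\Phi^{-1}\nabla U\|^2_{\Omega_{A\ep}}\le C\,\frac\ep r\Big(\|\Phi^{-1}\nabla U\|^2+r^2\|\Phi^{-1}f_1\|^2+r\|\Phi^{-1}f_2\|^2_{\partial\Omega}\Big).
$$
\end{lema}

\begin{proof}
Take a finite smooth partition of unity near $\partial\Omega$. Let $\zeta\ge0$ be one of its elements, compactly supported in a chart where $\Omega=\{x_N>\gamma(x')\}$. For $h=A'\ep$ with $A'$ large, the strip
$$
\Sigma=\{\gamma(x')<x_N<\gamma(x')+h\}
$$
of this chart contains $\Omega_{A\ep}\cap{\rm supp}\,\zeta$. Write $v^h(x)=v(x+he_N)$. This is defined at all points of $\Omega$ in a fixed neighborhood of ${\rm supp}\,\zeta$, and we use it only there.

(a) Let $W=\zeta\Phi^2$, so that $|\nabla W|\le C\Phi^2/r$. Then
$$
-\la Lv,W(v-v^h)\ra=\iint W(x)[v]\big([v]-[v^h]\big)\,d\nu+\iint[v][W]\,(v-v^h)(y)\,d\nu .
$$
By \eqref{chain}, $\|\Phi(v-v^h)\|\le C\ep\|\Phi Dv\|$ on that neighborhood. So the left side and the last integral are bounded in absolute value by
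$$
C\ep\|\Phi Dv\|\,\|\Phi Lv\|+C\frac\ep r\|\Phi Dv\|^2 .
$$
In the remaining integral we use $a(a-b)\ge\frac12(a^2-b^2)$ and translate the term containing $v^h$. Locally the translation maps $\Omega$ into $\Omega\setminus\Sigma$, so this integral is at least
$$
\frac14\int_\Omega W(Dv)^2-\frac14\int_{\Omega\setminus\Sigma}W(\cdot-he_N)(Dv)^2\ge\frac14\int_\Sigma W(Dv)^2-C\frac\ep r\|\Phi Dv\|^2 .
$$
Summing over the partition proves (a).

(b) Now let $W=\zeta\Phi^{-2}$ and test the equation with $W(U-U^h)$. Integration along vertical segments gives $\|\Phi^{-1}(U-U^h)\|\le C\ep\|\Phi^{-1}\nabla U\|$ on $\Omega\cap{\rm supp}\,\zeta$. The same computation as before yields
$$
\begin{aligned}
\frac12\int_\Sigma W|\nabla U|^2\le{}&C\frac\ep r\|\Phi^{-1}\nabla U\|^2+C\ep\|\Phi^{-1}\nabla U\|\,\|\Phi^{-1}f_1\|\\
&+\int_{\partial\Omega}W|f_2||U-U^h| .
\end{aligned}
$$
Integrating along vertical segments again,
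$$
\int_{\partial\Omega}W|U-U^h|^2\le C\ep\int_\Sigma\Big(W+\frac\ep r\Phi^{-2}\Big)|\nabla U|^2 .
$$
Hence the boundary term is at most
$$
\frac14\int_\Sigma W|\nabla U|^2+C\frac\ep r\|\Phi^{-1}\nabla U\|^2+C\ep\|\Phi^{-1}f_2\|^2_{\partial\Omega}.
$$
We absorb the first summand and sum over the partition.
\end{proof}

We now study the dual solution. With $\psi_{x_0}$ as in \eqref{exact}, put for $0\le\tau\le T$
$$
v(\tau)=e^{\tau L}\psi_{x_0},\qquad V(\tau)=Mv(\tau),\qquad r=r(\tau)=\sqrt{\ep^2+\tau},\qquad\Phi=\Phi_{r(\tau)} .
$$
Note that $v\ge0$ and $\int v=1$. The next proof combines Nash's argument with a dyadic iteration in the spirit of \cite{Gr}.

\begin{lema}\label{dual}
For $k=0,1$,
\begin{equation}\label{gauss}
\|\Phi L^kv\|+r\|\Phi DL^kv\|+r\Big(\frac r\ep\Big)^{1/2}\|\Phi DL^kv\|_{\Omega_{A\ep}}\le Cr^{-N/2-2k}.
\end{equation}
Consequently,
\begin{equation}\label{V}
\|V\|_{W^{1,1}(\Omega)}+\frac1\ep\|v-V\|_{L^1}\le\frac Cr,\qquad\int_{\Omega_{A\ep}}\Phi^{1/2}|\nabla V|\le\frac{C\ep}{r^2}.
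\end{equation}
\end{lema}

\begin{proof}
By \eqref{M} and (L5), $\|v\|\le Cs\|Dv\|+Cs^{-N/2}$ for $\ep\le s\le R$. The spectral theorem gives $\|Dv(\tau)\|\le\tau^{-1/2}\|v(\tau/2)\|$. Let $Y=\sup_\tau\tau^{N/4}\|v(\tau)\|$ and $0<\theta<1$. If $\theta\sqrt\tau\ge\ep$, take $s=\theta\sqrt\tau$. Otherwise use $\|v(\tau)\|\le\|\psi_{x_0}\|\le C\ep^{-N/2}$. We get $Y\le C\theta Y+C_\theta$, so $Y\le C$. Thus $\|v\|\le Cr^{-N/2}$. The spectral theorem and $\|L\|\le C\ep^{-2}$ then give
\begin{equation}\label{unw}
\|L^kv\|\le Cr^{-N/2-2k}\qquad(k=0,1,2).
\end{equation}

For any $f$ and any $s\in[\ep,R]$, the identity $[\Phi_s^2f]=\Phi_s^2(x)[f]+[\Phi_s^2]f(y)$ implies
\begin{equation}\label{garding}
-\la\Phi_s^2f,Lf\ra\ge\frac14\|\Phi_sDf\|^2-\frac C{s^2}\|\Phi_sf\|^2 .
\end{equation}
Let $f=L^kv$ with $k\le2$. Put $r_j=2^j\ep$, $\tau_j=r_j^2-\ep^2$ and
$$
Y_j=r_j^{N/2+2k}\|\Phi_{r_j}f(\tau_j)\| .
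$$
Since $f(0)$ is supported within $3\ep$ of $x_0$, we have $Y_0\le C$. Since $f_\tau=Lf$, \eqref{garding} and Gronwall's lemma give
$$
\|\Phi_{r_j}f(\tau)\|\le C\|\Phi_{r_j}f(\tau_j)\|\qquad(\tau_j\le\tau\le\tau_{j+1}).
$$
As $\Phi_{r_{j+1}}=\Phi_{r_j}^{1/2}$, the Cauchy--Schwarz inequality and \eqref{unw} yield $Y_{j+1}\le CY_j^{1/2}$. Hence the $Y_j$ are bounded. On $[\tau_j,\tau_{j+1}]$ we have $\Phi\le\Phi_{r_j}$, so \eqref{unw} holds with the weight $\Phi$.

This bounds the first term in \eqref{gauss}. The second is bounded by \eqref{garding}, and the third by Lemma \ref{layer}(a). Finally, \eqref{V} follows from \eqref{gauss}, \eqref{M}, \eqref{weights} and the Cauchy--Schwarz inequality.
\end{proof}

For $(x_0,t_0)\in Q$ define
$$
\begin{aligned}
E(x_0,t_0)&=\la u^\ep(t_0),\psi_{x_0}\ra-u(x_0,t_0),\\
\Fc(x_0,t_0)&=\int_0^{t_0}\Dc_\ep(t_0-\tau)V(\tau)\,d\tau,
\end{aligned}
$$
and let $\rho(x,t)=|x-x_0|+|t-t_0|^{1/2}$.

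\begin{lema}\label{point}
Let $\kappa\ge0$ be a function such that $\kappa(s)/s$ is nonincreasing, and put $\mathcal I=\int_{\ep/2}^R\kappa(s)\,ds/s$. Assume that, for every $s\ge\ep$,
$$
|u-u(x_0,t_0)|\le s\kappa(s),\qquad|g|\le\kappa(s),\qquad\ep|S_\ep|\le\kappa(s)
$$
at the points with $\rho\le s$ (for $g$, those on the boundary). Then, at $(x_0,t_0)$,
$$
|E-\Fc|\le C\ep\,\mathcal I .
$$
Suppose in addition that, for almost every $t$ and all $\varphi\in C^1(\overline\Omega)$,
$$
|\Dc_\ep(t)\varphi|\le\int_{\Omega_{A\ep}}\lambda(x,t)|\nabla\varphi|\,dx+\mu\|\varphi\|_{W^{1,1}(\Omega)},
$$
where $\lambda\le\kappa(s)$ at the points of $\Omega_{A\ep}\times[0,T]$ with $\rho\le s$, for every $s\ge\ep$. Then $|E|\le C(\ep\,\mathcal I+\mu)$.
\end{lema}

\begin{proof}
Subtracting a constant from $u$ and $u^\ep$, we may assume $u(x_0,t_0)=0$. Write $\hat u(\tau)=u(\cdot,t_0-\tau)$, and define $\hat g$ and $\hat S$ in the same way. Taking $s=r+|x-x_0|$ in the hypothesis, we find that at all times $\tau'\le\tau$
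\begin{equation}\label{growth}
r^{-1}|\hat u|,\ \ |\hat g|,\ \ \ep|\hat S|\ \le\ C\kappa(r)\,\Phi^{1/2},\qquad r=r(\tau).
\end{equation}
The monotonicity of $\kappa(s)/s$ and the identity $d\tau=2r\,dr$ give
\begin{equation}\label{kappa}
\sup_{\ep\le s\le R}\kappa(s)+\int_0^{t_0}\frac{\kappa(r)}{r^2}\,d\tau\le C\,\mathcal I .
\end{equation}

By Duhamel's formula,
$$
E=\la u_0,v(t_0)\ra+\int_0^{t_0}\la\hat S,v\ra\,d\tau .
$$
Testing \eqref{heat} with $V$, and using $V_\tau=MLv$, we get
$$
\frac d{d\tau}\la\hat u,V\ra=\Rc(\hat u,v)+\la\hat u,(M-I)Lv\ra-\int_{\partial\Omega}\hat gV .
$$
Combining the two identities,
\begin{equation}\label{identity}
\begin{aligned}
E-\Fc={}&\la u(t_0),M\psi_{x_0}\ra+\la u_0,(I-M)v(t_0)\ra\\
&+\int_0^{t_0}\Big(\la\hat u,(M-I)Lv\ra+\la\hat S,(I-M)v\ra\Big)d\tau+\int_0^{t_0}\Rc(\hat u,v)\,d\tau .
\end{aligned}
\end{equation}

The first term is at most $C\ep\kappa(\ep)$ in absolute value, because $M\psi_{x_0}$ is bounded in $L^1$ and supported within $2\ep$ of $x_0$. By \eqref{growth}, \eqref{weights}, \eqref{M} and \eqref{gauss},
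$$
\begin{aligned}
|\la\hat u,(M-I)L^kv\ra|&\le C\kappa(r)r^{N/2+1}\cdot\ep\,r^{-N/2-1-2k}=C\ep\kappa(r)r^{-2k},\\
|\la\hat S,(I-M)v\ra|&\le C\frac{\kappa(r)}\ep(\ep r^{N-1})^{1/2}\cdot\ep\Big(\frac\ep r\Big)^{1/2}r^{-N/2-1}=C\ep\kappa(r)r^{-2},
\end{aligned}
$$
for $k=0,1$. By \eqref{kappa}, all terms of \eqref{identity} except the last are $O(\ep\,\mathcal I)$.

For the last term let $U(\tau)=\int_0^\tau\hat u$. Integrating by parts in time,
$$
\int_0^{t_0}\Rc(\hat u,v)\,d\tau=\Rc(U(t_0),v(t_0))-\int_0^{t_0}\Rc(U,Lv)\,d\tau .
$$
The function $U(\tau)$ solves the elliptic problem of Lemma \ref{layer}(b) with $f_1=\hat u(0)-\hat u(\tau)$ and $f_2=\int_0^\tau\hat g$. By \eqref{growth},
$$
r^{-3}|U|,\ \ r^{-1}|f_1|,\ \ r^{-2}|f_2|\ \le\ C\kappa(r)\Phi^{1/2}.
$$
Test this problem with $\Phi^{-2}U$ and use \eqref{weights}. We obtain
$$
\begin{aligned}
\|\Phi^{-1}\nabla U\|^2&\le C\Big(r^{-2}\|\Phi^{-1}U\|^2+\int_\Omega\Phi^{-2}|f_1U|+\int_{\partial\Omega}\Phi^{-2}|f_2U|\Big)\\
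&\le C\kappa(r)^2r^{N+4}.
\end{aligned}
$$
Lemma \ref{layer}(b) then gives $\|\Phi^{-1}\nabla U\|^2_{\Omega_{A'\ep}}\le C\ep\kappa(r)^2r^{N+3}$. By Lemma \ref{energy} and \eqref{gauss},
$$
|\Rc(U,L^kv)|\le C\ep\kappa(r)r^{-2k}\qquad(k=0,1).
$$
Together with \eqref{kappa}, this proves the first assertion.

Under the additional hypothesis, $\lambda(\cdot,t_0-\tau)\le C\kappa(r)\Phi^{1/2}$. So \eqref{V} gives
$$
|\Fc|\le C\int_0^{t_0}\Big(\frac{\ep\kappa(r)}{r^2}+\frac\mu r\Big)d\tau\le C(\ep\,\mathcal I+\mu).\qedhere
$$
\end{proof}

It remains to pass from averages to point values.

\begin{lema}\label{ode}
$\|u^\ep-u\|_\infty\le\|E\|_\infty+C\omega(\ep)+C\Lambda\ep$.
\end{lema}

\begin{proof}
We have $Lf(x_0)=a\big(\la f,\psi_{x_0}\ra-f(x_0)\big)$, where $a=\ep^{-2}\int_\Omega J_\ep(x_0-y)\,dy\ge c\ep^{-2}$. Thus, omitting the argument $x_0$,
$$
\begin{aligned}
u^\ep(t_0)-u(t_0)={}&e^{-at_0}\big(u(0)-u(t_0)\big)\\
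&+\int_0^{t_0}e^{-a(t_0-t)}\Big(aE(t)+a\big(u(t)-u(t_0)\big)+S_\ep(t)\Big)dt .
\end{aligned}
$$
Now use \eqref{H} and $\omega(\sqrt\tau)\le(1+\sqrt\tau/\ep)\,\omega(\ep)$.
\end{proof}

\section{Uniform convergence in the case of a Lipschitz domain}\label{S4}

We begin with the flux terms. The profiles of $G_1$ and $G_2$ in a half-space are
$$
P_1(s)=C_1\int_{\{z_N>s\}}J(z)z_N\,dz,\qquad P_2(s)=C_1C_2\int_{\{z_N>s\}}J(z)\,dz .
$$
Both are Lipschitz, vanish for $s\ge1$, and have integral $1$ over $(0,\infty)$.

\begin{lema}\label{fluxes}
The fluxes \eqref{flux} and \eqref{exact} satisfy \eqref{H} with $\Lambda=C\sup|g|$. Moreover:

{\rm (a)} For $G_1$ and $G_2$, if $g$ is continuous, then \eqref{weak} holds.

{\rm (b)} For $G_1$ and $G_2$, if $\Omega$ is $C^{1,\alpha}$ with $0<\alpha\le1$, then for some $A$
$$
|\Dc_\ep(t)\varphi|\le C\int_{\Omega_{A\ep}}|g(x,t)||\nabla\varphi|\,dx+C\ep^\alpha\|g(\cdot,t)\|_{C^{0,\alpha}(\RR^N)}\|\varphi\|_{W^{1,1}(\Omega)} .
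$$

{\rm (c)} The flux \eqref{exact} satisfies \eqref{cons} with $\Lambda=C\sup|g|$ and $\mu_\ep=0$.
\end{lema}

\begin{proof}
The first statement follows from the definitions and (L1).

For (a) and (b) we may assume that $\varphi$ is supported in a chart. Indeed, by (L4) the derivatives of a partition of unity contribute only $C\ep\sup|g|\,\|\varphi\|_{W^{1,1}}$. Write
$$
x=(x',\gamma(x')+\ep s),\qquad y=(x',\gamma(x')),\qquad a=\sqrt{1+|\nabla\gamma(x')|^2}.
$$
Only $0<s<C$ matters. If $\gamma$ is differentiable at $x'$, the sets $(\Omega-x)/\ep$ converge to the half-space $\{z\cdot\eta(y)<s/a\}$, and $\eta(x)\to\eta(y)$. Hence, for $G=G_i$,
$$
\ep S_\ep(x,t)=g(y,t)P_i(s/a)+e_\ep(x',s,t),
$$
where $e_\ep$ is bounded and tends to $0$ almost everywhere. In case (b), the two sets differ in $B(0,1)$ by a set of measure $O(\ep^\alpha)$, and $|\eta(x)-\eta(y)|\le C\ep^\alpha$. So then $|e_\ep|\le C\ep^\alpha\|g(\cdot,t)\|_{C^{0,\alpha}}$.

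Since $dx=\ep\,dx'\,ds$, $d\sigma=a\,dx'$ and $\int_0^\infty P_i(s/a)\,ds=a$,
$$
\Dc_\ep(t)\varphi=\int\!\!\int_0^C\Big(g(y,t)P_i(s/a)\big(\varphi(x)-\varphi(y)\big)+e_\ep\,\varphi(x)\Big)ds\,dx' .
$$
Dominated convergence gives (a). For (b), integrate $\nabla\varphi$ along the segment from $y$ to $x$, replace $g(y,t)$ by the values of $g$ on that segment, and use (L4).

In case (c),
$$
\Dc_\ep(t)\varphi=\int_{\partial\Omega}g(y,t)\int_\Omega\psi_y(x)\big(\varphi(x)-\varphi(y)\big)\,dx\,d\sigma(y).
$$
Cover $\partial\Omega$ by balls of radius $\ep$ with bounded overlap. The claim follows from (L1) and (L3), with $q=1$, on the doubled balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Assume \eqref{weak}. Apply Lemma \ref{point} with $\kappa(s)=\Lambda+\omega(s)/s$. Since $\omega(0+)=0$, we have $\ep\,\mathcal I\to0$. By Lemma \ref{ode}, it is enough to show that $\Fc\to0$ uniformly in $Q$.

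By \eqref{H} and (L4), applied to $\varphi$ and to $\varphi^2$,
\begin{equation}\label{Dbound}
|\Dc_\ep(t)\varphi|\le C\Lambda\|\varphi\|_{W^{1,1}},\qquad|\Dc_\ep(t)\varphi|\le C\Lambda\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{1/2}.
\end{equation}
Let $\Theta_\ep(t)=\int_0^t\Dc_\ep$. For a fixed smooth $\varphi$, the functions $t\mapsto\Theta_\ep(t)\varphi$ are uniformly Lipschitz, so they tend to $0$ uniformly. The unit ball of $H^1(\Omega)$ is covered by finitely many arbitrarily small $L^2$ balls centered at smooth functions of $H^1$ norm at most $2$. So the second inequality in \eqref{Dbound} gives
$$
\theta_\ep:=\sup_t\|\Theta_\ep(t)\|_{H^1(\Omega)^*}\to0 .
$$

Fix $\theta>0$. By \eqref{V} and \eqref{Dbound}, the times $\tau\le\theta$ contribute at most $C\Lambda\sqrt\theta$ to $|\Fc|$. For $\tau\ge\theta$, \eqref{gauss} and \eqref{M} bound $V$ and $V_\tau$ in $H^1$ by a constant $C_\theta$. After an integration by parts in $\tau$, these times contribute at most $C_\theta\theta_\ep$. Letting $\ep\to0$ and then $\theta\to0$ proves uniform convergence.

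Conversely, assume that $w=u^\ep-u\to0$ uniformly. With $U=\int_0^tu$, the two equations give
$$
\Theta_\ep(t)\varphi=\la w(t),\varphi\ra-\int_0^t\la w,L\varphi\ra-\Rc(U,\varphi)+\int_\Omega\nabla U\cdot\nabla(M\varphi-\varphi).
$$
By Taylor's formula, $|L\varphi|\le C+C\ep^{-1}\one_{\Omega_\ep}$, so the first two terms tend to $0$. Since $D\varphi$ is bounded, Lemma \ref{energy} shows that the third does too. Finally, $\nabla M\varphi\to\nabla\varphi$ boundedly and pointwise in $\Omega$. This proves \eqref{weak}.

The statement about $G_1$ and $G_2$ follows from Lemma \ref{fluxes}(a).
\end{proof}

\section{The rate in the case of a Lipschitz domain}\label{S5}

The converse in Theorem \ref{rate} rests on a smoothing property of $L$. For $f\in C(\overline\Omega)$ let $\omega_f(s)=\sup_{|x-y|\le s}|f(x)-f(y)|$.

\begin{lema}\label{bern}
If $0<s\le\ep$, then
$$
\omega_f(s)\le C\ep^2\|Lf\|_{L^\infty}+C\,\frac s\ep\,\omega_f(\ep).
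$$
\end{lema}

\begin{proof}
Let $x,x'\in\Omega$ with $|x-x'|\le s$, and put $F=(f-f(x))\one_\Omega$. By (L2), $|F|\le C\omega_f(\ep)$ in $B(x,3\ep)$. We have $J_\ep*F(x)=\ep^2Lf(x)$ and
$$
J_\ep*F(x')=\ep^2Lf(x')+\big(f(x')-f(x)\big)\,J_\ep*\one_\Omega(x').
$$
By (L1), it follows that
$$
c|f(x')-f(x)|\le2\ep^2\|Lf\|_{L^\infty}+|J_\ep*F(x')-J_\ep*F(x)| .
$$
Write $J=J'+J''$ with $J'\in C_c^\infty(B(0,1))$ and $|J''|\le\theta$. The part $J'$ contributes at most $C_\theta(s/\ep)\omega_f(\ep)$ to the last term. The part $J''$ contributes at most
$$
C\theta\ep^{-N}\int_{B(x,\ep)}|F(y+x'-x)-F(y)|\,dy\le C\theta\Big(\omega_f(s)+\frac s\ep\,\omega_f(\ep)\Big).
$$
Here we used (L1): if exactly one of $y$ and $y+x'-x$ lies in $\Omega$, then $\delta(y)\le s$. Take the supremum over $x,x'$ and choose $\theta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
Apply Lemma \ref{point} with $\kappa(s)=\Lambda+\omega(s)/s$, $\lambda=\Lambda$ and $\mu=\mu_\ep$, and then Lemma \ref{ode}. Since $\omega$ is nondecreasing and concave,
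$$
\omega(\ep)+\ep\int_{\ep/2}^R\frac{\omega(s)}{s^2}\,ds\le C\ep\int_\ep^1\frac{\omega(s)}{s^2}\,ds .
$$
This proves \eqref{main}. Taking $\omega(s)=Cs^\beta$ gives one half of the equivalence.

Assume now that $\|u^\ep-u\|_\infty\le C\ep^\beta$ for all small $\ep$. Let
$$
\omega_1(s)=\sup_t\omega_{u(\cdot,t)}(s),\qquad\omega_2(s)=\sup_{x\in\Omega,\ |t-t'|\le s^2}|u(x,t)-u(x,t')| .
$$
Integrating \eqref{nonlocal} in time and using \eqref{H}, we get
\begin{equation}\label{approx}
\Big|u(x,t')-u(x,t)-\int_t^{t'}Lu(x,\cdot)\Big|\le C\ep^\beta\qquad\mbox{if }|t-t'|\le\ep^2 .
\end{equation}
Since $|Lu|\le C\ep^{-2}\omega_1(\ep)$, this implies
\begin{equation}\label{time}
\omega_2(s)\le C\ep^\beta+C(s/\ep)^2\omega_1(\ep)\qquad(s\le\ep).
\end{equation}

Next take $|t-t'|=\ep^2$ in \eqref{approx}. Between $t$ and $t'$, the function $Lu(x,\cdot)$ varies by at most $C\ep^{-2}\omega_2(\ep)$. Hence $\ep^2\|Lu\|_\infty\le C(\ep^\beta+\omega_2(\ep))$, and Lemma \ref{bern} gives
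\begin{equation}\label{space}
\omega_1(s)\le C\ep^\beta+C\omega_2(\ep)+C(s/\ep)\,\omega_1(\ep)\qquad(s\le\ep).
\end{equation}

Let $k>1$. Use \eqref{space} with $\ep=ks$, and bound $\omega_2(ks)$ by \eqref{time} with $\ep=k^3s$. For $s\le s_0(k)$ we obtain
$$
\omega_1(s)\le C(k^3s)^\beta+Ck^{-1}\omega_1(ks)+Ck^{-4}\omega_1(k^3s),
$$
with $C$ independent of $k$. For $s_1>0$, the finite number $Y=\sup_{s\ge s_1}s^{-\beta}\omega_1(s)$ therefore satisfies
$$
Y\le C_k+C\big(k^{\beta-1}+k^{3\beta-4}\big)Y .
$$
As $\beta<1$, a large $k$ gives a bound for $Y$ that does not depend on $s_1$. Thus $\omega_1(s)\le Cs^\beta$, and \eqref{time} with $s=\ep$ gives $\omega_2(s)\le Cs^\beta$.
\end{proof}

\section{First order convergence in the case of a $C^{1,1}$ domain}\label{S6}

The logarithm in \eqref{main} comes from the linear part of $u$. We treat this part with a corrector on the half-line. Let $j(s)=C_1\int_{\RR^{N-1}}J(z',s)\,dz'$. This function is even and continuous, positive in $(-1,1)$ and zero elsewhere.

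\begin{lema}\label{corrector}
Let $b$ be Lipschitz on $[0,\infty)$, supported in $[0,1]$, with $\int b=0$. There is a Lipschitz function $\chi$ on $[0,\infty)$ such that $|\chi(s)|+|\chi'(s)|\le Ce^{-cs}$ and
\begin{equation}\label{half}
\int_0^\infty j(s-s')\big(\chi(s')-\chi(s)\big)\,ds'=-b(s)\qquad(s\ge0).
\end{equation}
\end{lema}

\begin{proof}
Chaining, as in Lemma \ref{smooth}, gives the Poincar\'e inequality
$$
\int_I|f-f_I|^2\le C_{|I|}\iint_{I\times I}j(s-s')[f]^2
$$
on bounded intervals $I$, where $f_I$ is the mean of $f$ on $I$. So the functions in $L^2_{\rm loc}[0,\infty)$ with $\frac12\iint j[f]^2<\infty$ form a Hilbert space modulo constants, and $f\mapsto\int bf$ is a bounded functional on it. Its Riesz representative $\chi$ solves \eqref{half}.

Let $Y(s)=\iint_{(s,\infty)^2}j[\chi]^2$. For $s\ge1$ put $I=(s-1,s+1)$ and test with $(\chi-\chi_I)\one_{(s,\infty)}$. This function vanishes on the support of $b$, and the pairs on opposite sides of $s$ that interact lie in $I\times I$. Hence
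$$
Y(s+1)\le Y(s)\le C\iint_{I\times I}j[\chi]^2\le C\big(Y(s-1)-Y(s+1)\big).
$$
So $Y$ decays exponentially. By the Poincar\'e inequality, after subtracting a constant, $\|\chi\|_{L^2(s,s+1)}\le Ce^{-cs}$.

Let $X$ be the extension of $\chi$ by zero. Equation \eqref{half} reads
$$
a\chi=j*X+b,\qquad a(s)=\int_0^\infty j(s-s')\,ds'\ge C_1/2,
$$
and $a$ is Lipschitz. It follows that $\chi$ is continuous and $|\chi|\le Ce^{-cs}$.

For $0<h<1$ let $N_h=\sup_{s\ge0}e^{cs}|\chi(s+h)-\chi(s)|$, which is finite. Write $j=j_1+j_2$ with $j_1\in C_c^\infty(-1,1)$ and $|j_2|\le\theta$. Taking differences in the equation gives $N_h\le C\theta N_h+C_\theta h$. For small $\theta$ this yields $N_h\le Ch$.
\end{proof}

Let $n$ be a bounded Lipschitz vector field on $\RR^N$ that equals $\eta$ on $\partial\Omega$.

\begin{lema}\label{linear}
Let $\Omega$ be $C^{1,1}$, $\ell(x)=p\cdot x$ and $q=p\cdot n$. Let $\ell^\ep$ solve \eqref{nonlocal} with initial datum $\ell$ and with the flux \eqref{flux} built from $q$ and $G_i$. Then, for all $(x_0,t_0)\in Q$,
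$$
|\la\ell^\ep(t_0)-\ell,\psi_{x_0}\ra|\le C|p|\,\ep .
$$
\end{lema}

\begin{proof}
We may assume $|p|=1$. Write $s=\delta(x)/\ep$. The signed distance, positive in $\Omega$, is $C^{1,1}$ in a fixed neighborhood of $\partial\Omega$. For $x\in\Omega$ in a smaller neighborhood and $|z|<1$, its value at $x+\ep z$ is
\begin{equation}\label{dist}
\ep\big(s-\eta(x)\cdot z+O(\ep)\big).
\end{equation}
In particular, the sets $\{x+\ep z\notin\Omega\}$ and $\{\eta(x)\cdot z>s\}$ differ in $B(0,1)$ by a set of measure $O(\ep)$. Since
$$
L\ell(x)=-\frac{C_1}\ep\int_{\{x+\ep z\notin\Omega\}}J(z)\,p\cdot z\,dz,
$$
we obtain
$$
L\ell+S_\ep=\ep^{-1}q(x)\,b(s)+O(1)\one_{\Omega_\ep},\qquad b=P_i-P_1 .
$$

Let $\chi$ be the corrector of Lemma \ref{corrector} for this $b$, and put $Z=\ep q\,\chi(\delta/\ep)$. By \eqref{dist}, \eqref{half} and the bounds on $\chi$ and $\chi'$,
$$
LZ=-\ep^{-1}q(x)\,b(s)+O(e^{-cs})
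$$
near the boundary. Away from it, $|LZ|\le C\ep^{-1}e^{-cs}$, so the same formula holds with a smaller $c$. Therefore $w=\ell^\ep-\ell-Z$ satisfies
$$
|w_t-Lw|\le Ce^{-c\delta/\ep},\qquad|w(\cdot,0)|\le C\ep .
$$
By \eqref{V} and (L4), $\int_{\Omega_h}v(\tau)\le Ch/r$ for $h\ge\ep$. Summing over $h=2^k\ep$ gives $\int_\Omega e^{-c\delta/\ep}v(\tau)\le C\ep/r$. Duhamel's formula now yields
$$
|\la w(t_0),\psi_{x_0}\ra|\le C\ep+C\ep\int_0^{t_0}\frac{d\tau}r\le C\ep .
$$
Since $|Z|\le C\ep$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Fix $(x_0,t_0)\in Q$, and let $p=\nabla u(x_0,t_0)$ and $\ell(x)=p\cdot x$. The function $\tilde u=u-\ell$ solves \eqref{heat} with flux $\tilde g=g-p\cdot n$. By linearity, the corresponding nonlocal solution is $u^\ep-\ell^\ep$.

The regularity of $u$ gives $|\tilde u-\tilde u(x_0,t_0)|\le C\rho^{1+\alpha}$. On the boundary, $|\tilde g|=|(\nabla u-p)\cdot\eta|\le C\rho^\alpha$. As $\tilde g$ is Lipschitz in $x$, we have $|\tilde g|\le C(\rho+\ep)^\alpha$ within distance $A\ep$ of the boundary.

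By Lemma \ref{fluxes}(b) with exponent $1$, Lemma \ref{point} applies to $\tilde u$ with
$$
\kappa(s)=Cs^\alpha,\qquad\lambda=C|\tilde g|,\qquad\mu=C\ep .
$$
Now $\mathcal I\le C$, so
$$
|\la u^\ep(t_0)-\ell^\ep(t_0),\psi_{x_0}\ra-\tilde u(x_0,t_0)|\le C\ep .
$$
Adding Lemma \ref{linear} and $|\la\ell,\psi_{x_0}\ra-\ell(x_0)|\le|p|\ep$, we find $\|E\|_\infty\le C\ep$. Lemma \ref{ode}, with $\omega(s)=Cs$, finishes the proof.
\end{proof}

\section{Optimality of the rates}\label{S7}

First we show that the nonlocal energy has a deficit of order $\ep$.

\begin{lema}\label{deficit}
Let $\Omega$ be $C^{1,1}$ and $\varphi\in C^1(\RR^N)$. Then
$$
\limsup_{\ep\to0}\frac{\Ec(\varphi,\varphi)-\|\nabla\varphi\|^2}\ep\le-\frac{C_1}4\int_{\partial\Omega}\int J(z)\,|\nabla\varphi\cdot z|^2\,|\eta\cdot z|\,dz\,d\sigma .
$$
\end{lema}

\begin{proof}
Let $m(y,z)$ be the measure of the set of $\theta\in(0,1)$ for which both $y-\theta\ep z$ and $y+(1-\theta)\ep z$ lie in $\Omega$. Jensen's inequality on segments gives
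$$
\Ec(\varphi,\varphi)-\|\nabla\varphi\|^2\le\frac{C_1}2\iint J(z)\,|\nabla\varphi(y)\cdot z|^2\big(m(y,z)-\one_\Omega(y)\big)\,dz\,dy .
$$
The integrand vanishes unless $y=\bar y-\ep s\,\eta(\bar y)$ with $\bar y\in\partial\Omega$ and $|s|\le1$. For fixed $\bar y$, $s$ and almost every $z$, the value $m(y,z)$ tends to $0$ if $s<0$, and to $\min\{1,s/|\eta\cdot z|\}$ if $s>0$. So the limit of $m-\one_\Omega$ has integral $-|\eta\cdot z|/2$ with respect to $s$. Since $dy=\ep(1+O(\ep))\,ds\,d\sigma$, dominated convergence gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(a) In a $C^{1,1}$ domain the Neumann eigenfunctions belong to $W^{2,p}$ for all $p<\infty$ \cite[Chapter 2]{Gris}. Hence they have $C^1$ extensions to $\RR^N$.

Some eigenfunction $\varphi$ has $\nabla\varphi\not\equiv0$ on $\partial\Omega$. Otherwise, since the eigenfunctions span a dense subspace of $H^1(\Omega)$, every trace would be locally constant on $\partial\Omega$. This is false for $N\ge2$.

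Normalize $\|\varphi\|=1$, let $\lambda=\|\nabla\varphi\|^2$ be the eigenvalue, and take $u_0=\varphi$. Jensen's inequality for the spectral measure of $L$ gives $\la e^{tL}\varphi,\varphi\ra\ge e^{-t\Ec(\varphi,\varphi)}$. By convexity and Lemma \ref{deficit},
$$
\la u^\ep(t)-u(t),\varphi\ra\ge te^{-\lambda t}\big(\lambda-\Ec(\varphi,\varphi)\big)\ge c\,te^{-\lambda t}\ep
$$
for small $\ep$. Since $\varphi$ is bounded, (a) follows.

(b) By inclusion and exclusion, $S_\ep$ is the sum over the four sides of $2\ep^{-1}P_2({\rm dist}(x,{\rm side})/\ep)$, minus four terms of size $O(1/\ep)$ supported in the corner squares of side $\ep$. The side terms satisfy \eqref{cons} with $\mu_\ep=0$, by integration in the normal direction. For a corner square $B$, the one-dimensional Sobolev inequality along an adjacent strip and (L4) give
$$
\frac1\ep\int_B|\varphi|\le\int_{\Omega_\ep}\big(|\nabla\varphi|+|\varphi|\big)\le\int_{\Omega_\ep}|\nabla\varphi|+C\ep\|\varphi\|_{W^{1,1}} .
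$$
So \eqref{cons} holds with $\mu_\ep=C\ep$, and \eqref{main} gives the upper bound.

For the lower bound let $w=u^\ep-u$. Since $C_1\int J|z|^2=4$, we have $w_t-Lw=F$ with
$$
F(x)=\frac{2C_1}\ep\int_{\{x+\ep z\notin\Omega\}}J(z)\big(C_2-x\cdot z\big)\,dz+O(1)\one_{\Omega_\ep},
$$
and $F$ does not depend on $t$. Let $o=(1,1)$ and $s_i=(1-x_i)/\ep$. In $\Omega\cap B(o,1)$, inclusion and exclusion give
$$
F=\frac2\ep\Big(b(s_1)+b(s_2)+b_*(s_1,s_2)\Big)+O(1)\one_{\Omega_\ep},
$$
where $b=P_2-P_1$ has integral zero and
$$
b_*(s_1,s_2)=C_1\int_{\{z_1>s_1,\,z_2>s_2\}}J(z)\,(z_1+z_2-C_2)\,dz .
$$
Put $m_k=\int_0^1J(s)s^{k+1}\,ds$. In polar coordinates, $C_2=\pi m_2/(4m_1)$ and
$$
\begin{aligned}
c_*:=\iint_{(0,\infty)^2}b_*&=C_1\int_{\{z_1,z_2>0\}}J(z)\,z_1z_2\,(z_1+z_2-C_2)\,dz\\
&=C_1\Big(\frac23m_3-\frac\pi8\,\frac{m_2^2}{m_1}\Big).
\end{aligned}
$$
This is positive, because $m_2^2\le m_1m_3$ and $\pi/8<2/3$.

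Let $\zeta\in C_c^\infty(B(o,1))$ be radial about $o$ and equal to $1$ near $o$. Set
$$
\varphi=-\frac\zeta2\log\big(|x-o|^2+\ep^2\big),\qquad d=|x-o|+\ep .
$$
The derivatives of $\varphi$ of order $k\ge1$ are $O(d^{-k})$, and $|\Delta\varphi|\le C+C\ep^2d^{-4}$. Also $\partial\varphi/\partial\eta=0$ on the sides. Taylor's formula and the symmetry of $J$ therefore give
$$
|L\varphi|\le C+C\ep^2d^{-4}\ \mbox{ in }\Omega\setminus\Omega_\ep,\qquad|L\varphi|\le Cd^{-2}\ \mbox{ in }\Omega_\ep .
$$
Hence $\|\varphi\|_{L^1}+\|L\varphi\|_{L^1}\le C$.

We now compute $\la F,\varphi\ra$. The term $O(1)\one_{\Omega_\ep}$ contributes $O(\ep)$. Since $\int b=0$ and $\partial\varphi/\partial\eta=0$, each side term contributes at most $C\ep^2\int_0^2(s+\ep)^{-2}\,ds=O(\ep)$. On the corner square, $\varphi=|\log\ep|+O(1)$. Thus
$$
\la F,\varphi\ra=2c_*\,\ep|\log\ep|+O(\ep).
$$
On the other hand,
$$
T\la F,\varphi\ra=\la w(T),\varphi\ra-\int_0^T\la w,L\varphi\ra\,dt\le C\|w\|_\infty .
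$$
This proves the lower bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} H. Abels and C. Hurm, \emph{Strong nonlocal-to-local convergence of the Cahn--Hilliard equation and its operator}, J. Differential Equations 402 (2024), 593--624.

\bibitem{AHK} H. Abels, C. Hurm and P. Knopf, \emph{Nonlocal-to-local $L^p$-convergence of convolution operators with singular, anisotropic kernels}, arXiv:2602.18183.

\bibitem{AMRT} F. Andreu-Vaillo, J. M. Maz\'on, J. D. Rossi and J. J. Toledo-Melero, \emph{Nonlocal Diffusion Problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

\bibitem{CERW2} C. Cortazar, M. Elgueta, J. D. Rossi and N. Wolanski, \emph{Boundary fluxes for nonlocal diffusion}, J. Differential Equations 234 (2007), 360--390.

\bibitem{CERW} C. Cortazar, M. Elgueta, J. D. Rossi and N. Wolanski, \emph{How to approximate the heat equation with Neumann boundary conditions by nonlocal diffusion problems}, Arch. Ration. Mech. Anal. 187 (2008), 137--156.

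\bibitem{DLM} P. Diaconis, G. Lebeau and L. Michel, \emph{Geometric analysis for the Metropolis algorithm on Lipschitz domains}, Invent. Math. 185 (2011), 239--281.

\bibitem{Gr} A. Grigor'yan, \emph{Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. 45 (1997), 33--52.

\bibitem{Gris} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{HST} Z. Han, J. Scott and X. Tian, \emph{On optimal convergence rates for parametrized variational problems with applications to nonlocal models}, arXiv:2611.09011.

\bibitem{Ni} R. Nittka, \emph{Inhomogeneous parabolic Neumann problems}, Czechoslovak Math. J. 64 (2014), 703--742.

\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{STW} A. H. Schatz, V. Thom\'ee and L. B. Wahlbin, \emph{Stability, analyticity, and almost best approximation in maximum norm for parabolic finite element equations}, Comm. Pure Appl. Math. 51 (1998), 1349--1385.

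\bibitem{Sh} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE 10 (2017), 653--694.

\bibitem{SS} Z. Shi and J. Sun, \emph{Convergence of the point integral method for Laplace--Beltrami equation on point cloud}, Res. Math. Sci. 4 (2017), article 22.

\bibitem{YLTY} H. You, X. Y. Lu, N. Trask and Y. Yu, \emph{An asymptotically compatible approach for Neumann-type boundary condition on nonlocal problems}, ESAIM Math. Model. Numer. Anal. 54 (2020), 1373--1413.

\end{thebibliography}

\end{document}
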